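\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=20mm,includefoot]{geometry}

\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bw}{\overline{w}}

\begin{document}
\title{The immersion dimension of real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Lam's immersion of the real flag manifold $O(n)/O(n_1)\times\cdots\times O(n_s)$ in $\R^{n(n-1)/2}$ is best possible if and only if no $n_j$ exceeds $(n+1)/2$. For all other flag manifolds we give an immersion in a smaller space and decide exactly when that one is best possible. We also obtain a closed formula for the degree of the highest nonzero dual Stiefel--Whitney class of every real flag manifold, and in particular of every real Grassmannian.
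\end{abstract}

\section{Introduction}

The immersion dimension of a manifold is the least dimension of a Euclidean space in which it immerses. In 1975 Lam \cite{Lam} proved that the real flag manifold $F(n_1,\ldots,n_s)$, where $n=n_1+\cdots+n_s$ and some $n_j>1$, immerses in dimension $\binom n2$. This raised the problem of deciding for which flag manifolds the bound is sharp. Hiller and Stong \cite{HS} showed that it is sharp for the Grassmannians with $|n_1-n_2|\leq 1$. Stong \cite{St} extended this to many further cases, roughly those in which the $n_j$ can be collected into two groups with nearly equal sums. Later work has dealt with individual manifolds and with families in which all the $n_j$ but one are equal to $1$ or $2$ (see \cite{AI}, \cite{MC}, \cite{PP2}, and \cite{Ra}). The main source of lower bounds is the highest nonzero dual Stiefel--Whitney class. For Grassmannians this class was studied in \cite{Op} and \cite{HS}, and Gr\"obner bases have since been used to obtain results for planes of small dimension (see, e.g., \cite{PP1} and \cite{PPR}).

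In this paper we solve this problem. Let $m$ be the largest of the $n_j$ and let $k=n-m$. We prove that the immersion dimension equals $\binom n2$ if and only if $2m\leq n+1$. If $2m\geq n+2$ we show that it is at most $k(2m-1)$, with equality if and only if $k$ or $m$ is divisible by $2^{\lceil\log_2(m-k)\rceil}$. We also find the degree of the highest nonzero dual Stiefel--Whitney class of every real flag manifold. The resulting lower bound for the immersion dimension depends only on $n$ and $m$. The case $2m\leq n+1$ rests on partitioning $\{0,\ldots,n-1\}$ into sets without consecutive elements. Applied along the fibres of a bundle, it reduces the general case to counting certain perfect matchings modulo $2$.

The paper proceeds as follows. Notation and the known results that we need are collected in \S 2. In \S 3 we treat the case $2m\leq n+1$. In \S 4 we compute the degree of the highest dual class of a bundle of skew-symmetric matrices of bounded rank. In \S 5 we transfer this computation to the remaining flag manifolds and construct immersions of them. We close, in \S 6, with the list of the immersion dimensions that follow and of the cases that stay open.

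\section{Preliminaries}

Cohomology has coefficients in $\Z/2$ unless we say otherwise. For integers $a,b$ we write $[a,b]=\{i\in\Z : a\leq i\leq b\}$.

Let $s\geq 2$, let $n_1,\ldots,n_s$ be positive integers, and put $n=n_1+\cdots+n_s$ and $m=\max_j n_j$. The \emph{flag manifold} $F=F(n_1,\ldots,n_s)$ consists of the $s$-tuples $(V_1,\ldots,V_s)$ of mutually orthogonal subspaces of $\R^n$ with $\dim V_j=n_j$. It is closed and connected, of dimension $d=\sum_{i<j}n_in_j$. We let $\gamma_j$ be the bundle with fibre $V_j$, and we write $G_k(\R^n)$ for the Grassmannian of $k$-planes.

We identify $\Lambda^2\R^n$ with the space $\so_n$ of real skew-symmetric matrices. A subspace $V$ is \emph{isotropic} for $A\in\so_n$ if $(Av,v')=0$ for all $v,v'\in V$. By \cite{Lam} we have $TF\cong\bigoplus_{i<j}\gamma_i\otimes\gamma_j$, and hence
\begin{equation}\label{lam}
TF\oplus\nu\cong F\times\so_n,\qquad\mbox{where}\quad \nu:=\bigoplus_{j=1}^s\Lambda^2\gamma_j .
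\end{equation}
Under this isomorphism the tangent space at $(V_1,\ldots,V_s)$ consists of the matrices for which every $V_j$ is isotropic. We put $r=\rk\nu=\binom n2-d$.

We use the following standard facts (see \cite{Bo} and \cite{Fu}; the rings are those of the complex case, reduced modulo $2$ and with degrees halved).

\begin{pro}\label{coh}
\begin{enumerate}
\item The ring $H^*(F)$ is generated by the Stiefel--Whitney classes of $\gamma_1,\ldots,\gamma_s$.
\item If all $n_j=1$, then a monomial of degree $\binom n2$ in the classes $w_1(\gamma_j)$ is nonzero if and only if its exponents are $0,1,\ldots,n-1$ in some order.
\item The ring $H^*(G_p(\R^n))$ is the ring of symmetric polynomials in the Stiefel--Whitney roots $x_1,\ldots,x_p$ of the tautological bundle, modulo the span of the Schur polynomials $s_\lambda$ with $\lambda_1>n-p$.
\end{enumerate}
\end{pro}

For a vector bundle $\xi$ we let $\bw(\xi)=w(\xi)^{-1}$ be its total dual Stiefel--Whitney class.

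\begin{defn}
For a vector bundle $\xi$ of positive rank over a closed connected manifold we let
\[
N(\xi):=\rk\xi+\max\{i : \bw_i(\xi)\neq 0\}.
\]
For a closed connected manifold $M$ we write $N(M):=N(TM)$.
\end{defn}

If $\xi$ embeds in a trivial bundle of rank $c$ then $N(\xi)\leq c$. Thus the immersion dimension satisfies $\imm(M)\geq N(M)$. Moreover, $M$ does not embed in $\R^{N(M)}$ (see \cite[\S 4 and \S 11]{MS}). The following description of $N(\xi)$ is well known.

\begin{lem}\label{height}
Let $h$ be the first Stiefel--Whitney class of the tautological line bundle over the projective bundle $P(\xi)$. Then $N(\xi)$ is the least integer $c$ such that $h^c=0$.
\end{lem}
\begin{proof}
Let $e=\rk\xi$ and $i=N(\xi)-e$. Integration along the fibres sends $h^{e+i-1}$ to $\bw_i(\xi)\neq0$. On the other hand
$h^{e+i}=\big(\sum_{j\leq e}w_j(\xi)h^{e-j}\big)\big(\sum_{j\leq i}\bw_j(\xi)h^{i-j}\big)$,
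and the first factor vanishes in $H^*(P(\xi))$.
\end{proof}

Our immersions come from two classical theorems.

\begin{thm}[Hirsch \cite{Hi}]\label{hirsch}
Let $M$ be a closed manifold and $c>\dim M$. If $TM$ embeds in the trivial bundle of rank $c$, then $M$ immerses in $\R^c$.
\end{thm}

\begin{thm}[Haefliger and Hirsch {\cite[\S 1]{HH}}]\label{hh}
Let $\xi$ be a vector bundle of rank $e$ over a finite complex of dimension less than $2(c-e)$. Suppose that there is a continuous map $f$ from the total space of $\xi$ to $\R^c$ such that $f(-v)=-f(v)\neq 0$ for all $v\neq0$. Then $\xi$ embeds in the trivial bundle of rank $c$.
\end{thm}

If $m\geq 2$, then \eqref{lam} and Theorem \ref{hirsch} give Lam's bound $\imm(F)\leq\binom n2$. If $m=1$, then $F$ is parallelizable and $\imm(F)=\binom n2+1$.

\section{Balanced flags}

In this section we show that Lam's immersion is best possible when no subspace of the flag is too large.

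\begin{defn}
We call $F(n_1,\ldots,n_s)$ \emph{balanced} if $2m\leq n+1$.
\end{defn}

\begin{lem}\label{colour}
If $F(n_1,\ldots,n_s)$ is balanced, then $[0,n-1]$ has a partition into sets $S_1,\ldots,S_s$ with $|S_j|=n_j$ such that no $S_j$ contains two consecutive integers.
\end{lem}
\begin{proof}
We may assume that $n_1=m$. List the even elements of $[0,n-1]$ in increasing order, followed by the odd ones in increasing order, and cut the list into consecutive segments $S_1,\ldots,S_s$ of the prescribed lengths. Since $m\leq\lceil n/2\rceil$ we have $S_1=\{0,2,\ldots,2m-2\}$. If a segment contains integers of both parities, then its even elements are at least $2m$. It has at most $m-1$ odd elements, and these are at most $2m-3$.
\end{proof}

\begin{thm}\label{bal}
If $F$ is balanced, then $w_r(\nu)\neq0$. Hence $N(F)=\binom n2$.
\end{thm}
\begin{proof}
Take $S_1,\ldots,S_s$ as in Lemma \ref{colour}. Index the lines of a complete flag in $\R^n$ by $[0,n-1]$, and let $x_0,\ldots,x_{n-1}$ be the corresponding classes of degree $1$. Map the complete flag manifold to $F$ by letting $V_j$ be the sum of the lines indexed by $S_j$. By the expansion of the Vandermonde determinant, $w_r(\nu)$ pulls back to
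\[
\prod_{j=1}^s\ \prod_{\substack{i,i'\in S_j\\ i<i'}}(x_i+x_{i'})=\sum_{\beta}x^\beta ,
\]
where $x^\beta=\prod_i x_i^{\beta(i)}$ and $\beta$ runs over the functions on $[0,n-1]$ that map each $S_j$ bijectively onto $[0,n_j-1]$.

Let $\beta_0$ be the one such function that is increasing on every $S_j$, and put $\alpha(i):=i-\beta_0(i)\geq0$. Since $S_j$ has no consecutive elements, $\alpha$ is strictly increasing on every $S_j$. Each monomial $x^{\alpha+\beta}$ has degree $\binom n2$, and $x^{\alpha+\beta_0}\neq0$ by Proposition \ref{coh}. Conversely, if $x^{\alpha+\beta}\neq0$ then $\alpha+\beta$ is a permutation of $[0,n-1]$, so that
\[
\sum_i(\alpha(i)+\beta(i))^2=\sum_i i^2=\sum_i(\alpha(i)+\beta_0(i))^2 .
\]
Since $\sum_i\beta(i)^2=\sum_i\beta_0(i)^2$, this gives $\sum_i\alpha(i)\beta(i)=\sum_i\alpha(i)\beta_0(i)$. The strict rearrangement inequality, applied on each $S_j$, forces $\beta=\beta_0$. Therefore $x^\alpha\sum_\beta x^\beta\neq0$, and so $w_r(\nu)\neq0$. The second statement follows since $\bw(TF)=w(\nu)$.
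\end{proof}

\begin{cor}\label{balimm}
Let $F$ be balanced, with $m\geq2$. Then $\imm(F)=\binom n2$.
\end{cor}

For instance, for $F(2,2,2)$ the three sets are $\{0,2\}$, $\{1,4\}$, and $\{3,5\}$, and this $12$-dimensional manifold has immersion dimension $15$. For fixed $s$, the proportion of the compositions $(n_1,\ldots,n_s)$ of $n$ that are balanced tends to $1-s/2^{s-1}$ as $n$ grows.

\section{Skew-symmetric matrices of bounded rank}\label{sec:skew}

In this section $k$ is any integer with $2\leq 2k\leq n$, and $\delta:=n-2k$. We let $\omega$ be the tautological bundle over $G_{2k}(\R^n)$, and we compute $N(\Lambda^2\omega)$. The total space of $\Lambda^2\omega$ maps onto the set of matrices of rank at most $2k$ in $\so_n$. Its dimension is
\begin{equation}\label{dim}
\binom{2k}2+2k\delta=\binom n2-\binom\delta2 .
\end{equation}

\begin{defn}
Let $t_0:=n$. As long as $t_i\geq2$, let $q_i$ be the least power of $2$ with $q_i\geq t_i$, and put $t_{i+1}:=q_i-t_i$. We write $T(n)$ for the set of the numbers $t_i$.
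\end{defn}

Since $t_{i+1}<q_i/2<t_i$, the sequence is strictly decreasing. All its terms have the parity of $n$, and the last one is $0$ or $1$. So there are consecutive terms $a=t_{i+1}$ and $b=t_i$ with $a\leq\delta\leq b$, and we put
\[
g(n,\delta):=\frac{(\delta-a)(b-\delta)}2 .
\]
This is well defined, and it vanishes if and only if $\delta\in T(n)$. For instance $T(19)=\{19,13,3,1\}$ and $g(19,5)=8$.

\begin{lem}\label{arith}
Let $t\in[2,n]$ and let $Q$ be the least power of $2$ with $Q\geq t$. Then $t\in T(n)$ if and only if $n\equiv\pm t\pmod{2Q}$.
\end{lem}
\begin{proof}
If $t=t_i$, then for $l<i$ we have $q_l/2>t_{l+1}\geq t$. So $2Q$ divides $q_l$, and $t_{l+1}\equiv-t_l\pmod{2Q}$. This gives the congruence. Conversely, assume the congruence and let $i$ be minimal with $t_i\leq Q$. Again $2Q$ divides $q_l$ for $l<i$, so $t_i\equiv\pm t\pmod{2Q}$. Both numbers lie in $[0,Q]$, hence they are equal.
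\end{proof}

We need two familiar minors of the Pascal matrix.

\begin{lem}\label{pascal}
Let $I$ and $J$ be intervals of $p$ nonnegative integers each, and let $D=\det\left(\binom{u+v}u\right)_{u\in I,\,v\in J}$. If $0\in I\cup J$ then $D=1$. If $I=J=[1,p]$ then $D=p+1$.
\end{lem}
\begin{proof}
For the first claim we may assume that $I=[0,p-1]$. As a polynomial in $v$, $\binom{u+v}u$ has leading term $v^u/u!$. So $D$ is the Vandermonde determinant of $J$ divided by $\prod_{u<p}u!$, which is $1$. For the second claim let $L=\left(\binom ul\right)_{u,l\in[1,p]}$, a unitriangular matrix, and let $y$ be the column vector with entries $(-1)^{l-1}$. All entries of $Ly$ equal $1$, and $\binom{u+v}u=1+\sum_{l\geq1}\binom ul\binom vl$. Hence our matrix is $L(\mathrm{Id}+yy^{T})L^{T}$, whose determinant is $1+y^Ty=p+1$.
\end{proof}

Call two distinct nonnegative integers \emph{adjacent} if their binary expansions have no digit $1$ in the same position. A \emph{matching} of a set of integers is a partition of it into adjacent pairs. The next lemma is a version modulo $2$ of the Pfaffian formula of Laksov, Lascoux and Thorup \cite{LLT} for the Segre classes of an exterior square.

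\begin{lem}\label{match}
The number $N(\Lambda^2\omega)$ is the maximum of $\sum_{i\in S}i$ over the sets $S\subseteq[0,n-1]$ of cardinality $2k$ that have an odd number of matchings.
\end{lem}
\begin{proof}
Let $R=(\Z/2)[x_1,\ldots,x_{2k}]/(x_1^n,\ldots,x_{2k}^n)$ and $\Delta=\prod_{i<j}(x_i+x_j)$. Multiplication by $\Delta$ sends $s_\lambda$ to the alternant with exponents $\lambda_i+2k-i$. By Proposition \ref{coh} it therefore defines an injective map $H^*(G_{2k}(\R^n))\to R$, and only monomials with distinct exponents occur in the image. The map raises degrees by $\binom{2k}2=\rk\Lambda^2\omega$. Hence $N(\Lambda^2\omega)$ is the degree in $R$ of
\[
\Phi:=\Delta\cdot\bw(\Lambda^2\omega)=\prod_{i<j}\frac{x_i+x_j}{1+x_i+x_j}.
\]
Schur's identity (see \cite[III.8]{Mac}) states that $\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}=\Pf\left(\frac{y_i-y_j}{y_i+y_j}\right)$ for an even number of variables. Putting $y_i=x_i+\frac12$ gives an identity of power series with integer coefficients, which reduces modulo $2$ to $\Phi=\Pf(\varphi(x_i,x_j))$, where
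\[
\varphi(x,y)=\frac{x+y}{1+x+y}=\sum_{(u,v)\neq(0,0)}\binom{u+v}{u}x^uy^v .
\]
By Lucas' theorem the coefficient of $x^uy^v$ in $\varphi$ is nonzero exactly when $u$ and $v$ are adjacent. So the coefficient in $\Phi$ of a monomial whose exponents are the $2k$ elements of $S$ is the number of matchings of $S$ modulo $2$.
\end{proof}

\begin{thm}\label{skew}
We have
\[
N(\Lambda^2\omega)=\binom n2-\binom\delta2-g(n,\delta).
\]
\end{thm}
\begin{proof}
Let $a=t_{l+1}\leq\delta\leq b=t_l$ and $q=q_l=a+b$. The residues modulo $q$ of two adjacent integers, taken in $[0,q-1]$, have sum at most $q-1$. So every set $S\subseteq[0,n-1]$ of cardinality $2k$ that has a matching satisfies
\begin{equation}\label{upper}
\sum_{i\in S}i\ \leq\ k(q-1)+q\sum_{i=0}^{n-1}\left\lfloor\frac iq\right\rfloor .
\end{equation}
Given any matching of $S$, equality holds if and only if $S$ contains $[q,n-1]$ and the residues of each pair of that matching have sum $q-1$.

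The map $i\mapsto q-1-i$ is an involution of $[a,b-1]$ without fixed points. Let $S'$ be a union of $(b-\delta)/2$ of its orbits, and from now on let
\[
S:=S'\cup[b,n-1].
\]
Then $|S|=2k$, and
\[
\sum_{i\in S}i=\binom n2-\binom b2+\frac{(b-\delta)(a+b-1)}2=\binom n2-\binom\delta2-g(n,\delta).
\]
The set $S$ has a matching: pair $i$ with $q-1-i$ on $S'$, and with $q_j-1-i$ on $[t_{j+1},t_j-1]$ for each $j<l$. Since $q$ divides these $q_j$, and $b\leq q$, equality holds in \eqref{upper}. By Lemma \ref{match} it remains to show that $S$ has an odd number of matchings.

Because equality holds in \eqref{upper}, every matching of $S$ pairs the elements of residue $\rho$ with those of residue $\rho':=q-1-\rho$. Note that $\rho'\neq\rho$, since $q$ is even. Fix such a pair of residues, and let
\[
I=\{u : \rho+qu\in S\},\qquad J=\{v : \rho'+qv\in S\}.
\]
These sets have the same cardinality $p$. As $S$ contains $[q,n-1]$, they are intervals which, if $p>0$, begin at $0$ or at $1$. The integers $\rho+qu$ and $\rho'+qv$ are adjacent if and only if $\binom{u+v}u$ is odd. Hence the number of matchings of $S$ is congruent modulo $2$ to the product, over the pairs $\{\rho,\rho'\}$ with $p>0$, of the determinants $D$ of Lemma \ref{pascal}.

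If $\rho$ or $\rho'$ lies in $S$, then $D=1$. Otherwise $I=J=[1,p]$ and $D=p+1$. In this case $n>q$, so $S$ contains $[b,q-1]$. Thus $\rho,\rho'<b$, that is, $a\leq\rho<b$. Now $p+1$ is the number of elements of $[0,n-1]$ with residue $\rho$. By Lemma \ref{arith} we have $n\equiv\pm b\pmod{2q}$, so either $n=2zq+b$ or $n=(2z-1)q+a$ for some integer $z$. Accordingly $p+1$ equals $2z+1$ or $2z-1$. So every factor is odd.
\end{proof}

\begin{cor}
Every linear subspace of $\so_n$ of dimension greater than $\binom\delta2+g(n,\delta)$ contains a nonzero matrix of rank at most $n-\delta$.
\end{cor}
\begin{proof}
If the subspace $\mathcal A$ contains no such matrix, then $\Lambda^2\omega$ embeds in the trivial bundle with fibre $\so_n/\mathcal A$.
\end{proof}

\begin{rmk}
For $g(n,\delta)=0$ this corollary is due to Friedland and Krattenthaler \cite{FK}. Building on \cite{FFL}, they proved that the variety of complex skew-symmetric matrices of rank at most $n-\delta$ has odd degree exactly when $t=\delta$ satisfies the congruence of Lemma \ref{arith}.
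\end{rmk}

\section{Unbalanced flags}

We now turn to flags with one large subspace. Throughout this section $F=F(n_1,\ldots,n_s)$ with $n_s=m$ and $2m\geq n$. We put $k:=n-m$ and $\delta:=m-k=n-2k$, and we keep the notation of \S\ref{sec:skew}. For a flag $(V_1,\ldots,V_s)$ we write $V=V_1\oplus\cdots\oplus V_{s-1}$, so that $\dim V=k$ and $V_s=V^\perp$.

\subsection{Dual classes}

\begin{thm}\label{dual}
We have
\[
N(F)=\binom n2-\binom\delta2-g(n,\delta).
\]
\end{thm}
\begin{proof}
By Theorem \ref{skew} we must show that $N(F)=N(\Lambda^2\omega)$. Let $F'$ be the manifold of tuples $(V_1,\ldots,V_{s-1},W)$ in which $W\in G_{2k}(\R^n)$ and the $V_j$ are mutually orthogonal subspaces of $W$ with $\dim V_j=n_j$. The projection $\pi:F'\to G_{2k}(\R^n)$ is a bundle with fibre $F_0=F(n_1,\ldots,n_{s-1},k)$, which is balanced. Let $\tau$ be its bundle of tangents along the fibres. The fibre of $\tau$ consists of the $A\in\Lambda^2W$ for which $V_1,\ldots,V_{s-1}$ and $W\cap V^\perp$ are isotropic. We prove that $N(\tau)$ is equal to both $N(\Lambda^2\omega)$ and $N(F)$.

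The decomposition \eqref{lam}, taken along the fibres, gives $\tau\oplus\nu'\cong\pi^*\Lambda^2\omega$, where $\nu'$ restricts to the bundle $\nu$ of $F_0$. Hence $\bw(\tau)=w(\nu')\cdot\pi^*\bw(\Lambda^2\omega)$. Let $r'=\rk\nu'$, and let $i$ be maximal with $\bw_i(\Lambda^2\omega)\neq0$. Then $\bw(\tau)$ vanishes above degree $r'+i$, and
\[
\bw_{r'+i}(\tau)=w_{r'}(\nu')\cdot\pi^*\bw_i(\Lambda^2\omega).
\]
By Theorem \ref{bal} the restriction of $w_{r'}(\nu')$ to $F_0$ is nonzero, and by Proposition \ref{coh} the map $H^*(F')\to H^*(F_0)$ is onto. Poincar\'e duality in $F_0$ then gives a homogeneous class $u\in H^*(F')$ such that $u\,w_{r'}(\nu')$ restricts to the top class of $F_0$. Integration along the fibres sends $u\,\bw_{r'+i}(\tau)$ to $\bw_i(\Lambda^2\omega)\neq0$. Therefore $N(\tau)=\rk\tau+r'+i=N(\Lambda^2\omega)$.

A matrix $A$ in the fibre of $\tau$ vanishes on $W^\perp$, so $V^\perp=(W\cap V^\perp)\oplus W^\perp$ is isotropic for it. We thus have a map
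\[
\psi:P(\tau)\to P(TF),\qquad (V_1,\ldots,V_{s-1},W,[A])\mapsto(V_1,\ldots,V_{s-1},V^\perp,[A]),
\]
which pulls back the tautological line bundle to the tautological line bundle. Since $\dim F'=d+k\delta$ and $\rk\tau=d-k\delta$, both spaces are closed connected manifolds of dimension $2d-1$.

Let $U\subseteq P(TF)$ be the open set where $A$, followed by the projection to $V^\perp$, is injective on $V$. It is nonempty because $k\leq m$. In a preimage of a point of $U$ the space $W$ contains $V+AV$, so it is equal to it. Conversely, write $A=A_0+\sum_{j=1}^k v_j\wedge v_j'$, where $A_0\in\Lambda^2V$, the $v_j$ form an orthonormal basis of $V$, and $v_j'\in V^\perp$. Then $V+AV$ is spanned by the $v_j$ and the $v_j'$, so $A\in\Lambda^2(V+AV)$ and this choice of $W$ does give a preimage. Hence $\psi$ is a homeomorphism over $U$. It therefore has degree $1$ modulo $2$, and $\psi^*$ is injective. By Lemma \ref{height}, $N(\tau)=N(F)$.
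\end{proof}

For instance $T(9)=\{9,7,1\}$, so $N(F(2,7))=N(F(1,1,7))=36-10-4=22$. These manifolds have dimensions $14$ and $15$, so their highest nonzero dual classes are $\bw_8$ and $\bw_7$.

\subsection{Immersions}

From here on we assume that $\delta\geq2$, and we put
\[
c:=\binom n2-\binom\delta2=k(2m-1).
\]
Let $C\subseteq\so_n$ be the cone of matrices of rank at most $2k$. Let $E$ be the bundle over $G_k(\R^n)$ whose fibre at $V$ is $\Lambda^2V\oplus(V\wedge V^\perp)$, the space of matrices for which $V^\perp$ is isotropic. Its rank is $e=km+\binom k2$, and its fibres lie in $C$. The tangent bundle of $F$ is a subbundle of the pullback of $E$. In particular $d\leq e<c$.

\begin{pro}\label{linear}
The manifold $F$ immerses in $\R^c$.
\end{pro}
\begin{proof}
By \eqref{dim} the lines contained in $C$ are parametrized by the manifold $P(\Lambda^2\omega)$, of dimension $c-1$. The linear maps $\so_n\to\R^c$ that vanish on a given line form a subspace of codimension $c$. By Sard's theorem some linear map vanishes on no line of $C$. It embeds $TF$ in the trivial bundle of rank $c$, and Theorem \ref{hirsch} applies.
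\end{proof}

When $\delta\notin T(n)$ a nonlinear map saves one more dimension.

\begin{lem}\label{odd}
If $\delta\notin T(n)$, then there is a continuous map $f:C\to\R^{c-1}$ such that $f(-A)=-f(A)\neq0$ for all $A\neq0$.
\end{lem}
\begin{proof}
Let $X$ be the real projective variety of lines in $C$, and let $\lambda$ be its tautological line bundle. It is enough to find a nowhere vanishing section of $\eta:=\Hom(\lambda,\R^{c-1})$.

Triangulate $X$ so that the subvariety $X_0$ of matrices of rank less than $2k$ is a subcomplex. By \eqref{dim}, $X$ has dimension $c-1$, while $X_0$ is empty or has codimension $2\delta+1$. The matrices of rank exactly $2k$ form one orbit of $GL_n(\R)$. Since $\delta>0$, the stabilizer of such a matrix contains an element of negative determinant, so this orbit is connected. Hence $Y:=X\setminus X_0$ is a connected manifold of dimension $c-1$. For any local coefficients we have $H^{c-1}(X)\cong H^{c-1}(X,X_0)$, and this is the top cohomology of $Y$ with compact supports. By Poincar\'e duality, this group is $\Z/2$ for coefficients in $\Z/2$, and it is $\Z$ or $\Z/2$ for integer coefficients twisted by the orientation of $\eta$.

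The map $P(\Lambda^2\omega)\to X$ is a homeomorphism over $Y$, so it induces an isomorphism on $H^{c-1}(\,\cdot\,;\Z/2)$. It pulls $w_{c-1}(\eta)$ back to $h^{c-1}$. Since $g(n,\delta)>0$, Theorem \ref{skew} and Lemma \ref{height} give $h^{c-1}=0$. Hence $w_{c-1}(\eta)=0$.

As $\rk\eta=\dim X$, the only obstruction to the section is the twisted Euler class $\varepsilon$ of $\eta$, which reduces modulo $2$ to $w_{c-1}(\eta)$. A reflection of $\R^{c-1}$ induces an automorphism of $\eta$ that reverses the orientation of the fibres, so $2\varepsilon=0$. If the group containing $\varepsilon$ is $\Z$, this shows that $\varepsilon=0$. If it is $\Z/2$, then reduction modulo $2$, which is onto in the top degree, is an isomorphism, and again $\varepsilon=0$.
\end{proof}

\begin{thm}\label{unbal}
Let $Q$ be the least power of $2$ with $Q\geq m-k$. Then $\imm(F)\leq k(2m-1)$, and equality holds if and only if $Q$ divides $k$ or $m$.
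\end{thm}
\begin{proof}
The inequality is Proposition \ref{linear}. Since $n-\delta=2k$ and $n+\delta=2m$, Lemma \ref{arith} shows that the divisibility condition is equivalent to $\delta\in T(n)$. If it holds, then $N(F)=c$ by Theorem \ref{dual}, and so $\imm(F)=c$.

Suppose that it fails. Lemma \ref{odd} gives an odd map from $E$ to $\R^{c-1}$ that vanishes only on the zero section. The base of $E$ has dimension $km$, and
\[
2(c-1-e)-km=k(\delta-1)-2 .
\]
If $k(\delta-1)\geq3$, then by Theorem \ref{hh} the bundle $E$, and hence $TF$, embeds in the trivial bundle of rank $c-1>e\geq d$. So $F$ immerses in $\R^{c-1}$. Otherwise $(k,m)$ is $(2,4)$, $(1,4)$, or $(1,3)$. The first two pairs satisfy the divisibility condition. For the third $F=\R P^3$, which is parallelizable and immerses in $\R^4=\R^{c-1}$.
\end{proof}

For instance, $G_8(\R^{19})$ and $F(3,5,11)$ both have immersion dimension $168$. For $\delta\leq3$ the quaternions and the octonions give some further exact values.

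\begin{cor}\label{small}
If $\delta=2$, $n\equiv4\pmod 8$, and $n>4$, then $\imm(F)=\binom n2-3$. If $\delta\in\{2,3\}$ and $n\equiv7,8,9\pmod{16}$, then $\imm(F)=\binom n2-7$.
\end{cor}
\begin{proof}
By Lemma \ref{arith} the sequence $(t_i)$ ends with $4,0$ if $n\equiv4\pmod8$, with $8,0$ if $n\equiv8\pmod{16}$, and with $7,1$ if $n\equiv\pm7\pmod{16}$. So $g(n,\delta)$ equals $2$, $6$, and $4$, respectively, and Theorem \ref{dual} gives the lower bounds.

For even $n$, multiplication by imaginary quaternions or octonions gives a subspace $\mathcal A\subseteq\so_n$, of dimension $3$ or $7$ respectively, whose nonzero elements are invertible. For odd $n$ we take the $7$-dimensional space for $n-1$ or $n+1$, and add a zero row and column or delete the last row and column. Its nonzero elements then have rank $n-1$. In all cases $\mathcal A\cap C=\{0\}$, so $TF$ embeds in the trivial bundle with fibre $\so_n/\mathcal A$. Since $m\geq5$ we have $r\geq10>\dim\mathcal A$, and Theorem \ref{hirsch} applies.
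\end{proof}

\section{Immersion dimensions of flag manifolds}

The following statement gathers Theorems \ref{bal}, \ref{dual}, and \ref{unbal}, and Corollaries \ref{balimm} and \ref{small}.

\begin{thm}
Let $F=F(n_1,\ldots,n_s)$ with $m=\max_jn_j\geq2$, and let $\delta=2m-n$. The highest nonzero dual Stiefel--Whitney class of $F$ has degree $N(F)-\dim F$, where
\[
N(F)=\begin{cases}
\binom n2, & \mbox{if $\delta\leq1$,}\\[1mm]
\binom n2-\binom\delta2-g(n,\delta), & \mbox{if $\delta\geq2$,}
\end{cases}
\]
and $F$ does not embed in $\R^{N(F)}$. Moreover,
\[
\imm(F)=\begin{cases}
\binom n2, & \mbox{if $\delta\leq1$,}\\[1mm]
\binom n2-\binom\delta2, & \mbox{if $\delta\geq2$ and $2^{\lceil\log_2\delta\rceil}$ divides $m$ or $n-m$,}\\[1mm]
\binom n2-3, & \mbox{if $\delta=2$, $n\equiv4\pmod8$, and $n>4$,}\\[1mm]
\binom n2-7, & \mbox{if $\delta\in\{2,3\}$ and $n\equiv7,8,9\pmod{16}$,}
\end{cases}
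\]
while in all other cases $N(F)\leq\imm(F)<\binom n2-\binom\delta2$. In particular, Lam's immersion is best possible if and only if $2m\leq n+1$.
\end{thm}

We do not determine $\imm(F)$ in the other cases. They include the real projective spaces whose dimension is not a power of $2$, and for these the Stiefel--Whitney bound is known not to be sharp in general.

\begin{rmk}
The cohomology rings modulo $2$ and the Stiefel--Whitney classes of the complex and quaternionic flag manifolds $F_{\mathbb C}$ and $F_{\mathbb H}$ are obtained from those of $F$ by multiplying degrees by $2$ and by $4$ (see \cite{BH}). Hence $N(F_{\mathbb C})=2N(F)$ and $N(F_{\mathbb H})=4N(F)$. In the balanced case with $m\geq2$, the immersions of these manifolds given in \cite{Lam}, in dimensions $n^2-s$ and $2n^2-n-s$, are therefore within $n-s$ of the best possible.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AI} D. O. Ajayi, S. A. Ilori, \emph{Non-embeddings of the real flag manifolds $\R F(1,1,n-2)$}, J. Austral. Math. Soc. Ser. A {\bf 66} (1999), 51--55.

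\bibitem{Bo} A. Borel, \emph{La cohomologie mod $2$ de certains espaces homog\`enes}, Comment. Math. Helv. {\bf 27} (1953), 165--197.

\bibitem{BH} A. Borel, F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces, I}, Amer. J. Math. {\bf 80} (1958), 458--538.

\bibitem{FFL} D. Falikman, S. Friedland, R. Loewy, \emph{On spaces of matrices containing a nonzero matrix of bounded rank}, Pacific J. Math. {\bf 207} (2002), 157--176.

\bibitem{FK} S. Friedland, C. Krattenthaler, \emph{$2$-adic valuations of certain ratios of products of factorials and applications}, Linear Algebra Appl. {\bf 426} (2007), 159--189.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{HH} A. Haefliger, M. W. Hirsch, \emph{Immersions in the stable range}, Ann. of Math. {\bf 75} (1962), 231--241.

\bibitem{HS} H. Hiller, R. E. Stong, \emph{Immersion dimension for real Grassmannians}, Math. Ann. {\bf 255} (1981), 361--367.

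\bibitem{Hi} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. {\bf 93} (1959), 242--276.

\bibitem{LLT} D. Laksov, A. Lascoux, A. Thorup, \emph{On Giambelli's theorem on complete correlations}, Acta Math. {\bf 162} (1989), 143--199.

\bibitem{Lam} K. Y. Lam, \emph{A formula for the tangent bundle of flag manifolds and related manifolds}, Trans. Amer. Math. Soc. {\bf 213} (1975), 305--314.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MC} M. P. Mendes, A. Conde, \emph{Gr\"obner bases and the immersion of real flag manifolds in Euclidean space}, Math. Slovaca {\bf 51} (2001), 107--123.

\bibitem{MS} J. W. Milnor, J. D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Op} V. Oproiu, \emph{Some non-embedding theorems for the Grassmann manifolds $G_{2,n}$ and $G_{3,n}$}, Proc. Edinburgh Math. Soc. {\bf 20} (1977), 177--185.

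\bibitem{PP1} Z. Z. Petrovi\'c, B. I. Prvulovi\'c, \emph{On Groebner bases and immersions of Grassmann manifolds $G_{2,n}$}, Homology Homotopy Appl. {\bf 13} (2011), no. 2, 113--128.

\bibitem{PP2} Z. Z. Petrovi\'c, B. I. Prvulovi\'c, \emph{Groebner bases and nonembeddings of some flag manifolds}, J. Aust. Math. Soc. {\bf 96} (2014), 338--353.

\bibitem{PPR} Z. Z. Petrovi\'c, B. I. Prvulovi\'c, M. Radovanovi\'c, \emph{Gr\"obner bases for (all) Grassmann manifolds}, arXiv:1305.0420.

\bibitem{Ra} M. Radovanovi\'c, \emph{Gr\"obner bases for some flag manifolds and applications}, Math. Slovaca {\bf 66} (2016), 1065--1082.

\bibitem{St} R. E. Stong, \emph{Immersions of real flag manifolds}, Proc. Amer. Math. Soc. {\bf 88} (1983), 708--710.

\end{thebibliography}

\end{document}
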